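# A short proof of Phan's two-weight gradient estimate for degenerate quasilinear equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phan proved a two-weight $W^{1,p}$ estimate, local up to the boundary, for degenerate asymptotically Uhlenbeck equations on Reifenberg flat domains. We prove it with one compactness lemma and one good-$\lambda$ inequality. The lemma rests on convergence of energies and treats interior and boundary balls together. No auxiliary boundary value problem is solved, and the only elliptic regularity used is that of harmonic functions. The proof also removes a geometric hypothesis from the theorem.

## 1. Introduction

### The theorem

Throughout, $\Omega\subset\mathbb R^n$ is a bounded domain and $\mu$ is a weight on $\mathbb R^n$ with $[\mu]_{A_2}\le M_0$. The matrix $A(x)$ is measurable and symmetric, and
$$\Lambda^{-1}\mu(x)|\xi|^2\le A(x)\xi\cdot\xi\le\Lambda\mu(x)|\xi|^2\qquad\text{for a.e. }x\in\Omega .$$
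The space $W^{1,2}_0(\Omega,\mu)$ is the closure of $C_c^\infty(\Omega)$ in $W^{1,2}(\Omega,\mu)$. We identify weights with measures and write
$$\langle\phi\rangle_B=\frac1{\mu(B)}\int_B\phi\,d\mu,\qquad M\phi(x)=\sup_{r>0}\,\langle|\phi|\rangle_{B_r(x)} .$$

Let $0<\delta<1/8$ and $R_0>0$. We say that $(H_\delta)$ holds if the following two conditions hold for every $0<r<R_0$.

* **Flatness.** For each $z\in\partial\Omega$ there is a unit vector $e$ with
$$B_r(z)\cap\{(x-z)\cdot e>\delta r\}\subset B_r(z)\cap\Omega\subset\{(x-z)\cdot e>-\delta r\}.$$
* **Small oscillation.** For each $B=B_r(y)$ with $y\in\Omega$, the Lebesgue mean $\bar A$ of $A$ over $B\cap\Omega$ satisfies
$$\int_{B\cap\Omega}|A-\bar A|^2\mu^{-1}\,dx\le\delta\,\mu(B).$$

Let $\mathbb K$ be an open interval. Let $\mathcal A:\Omega\times\mathbb K\times\mathbb R^n\to\mathbb R^n$ be a Carathéodory map with
$$|\mathcal A(x,z,\xi)-A(x)\xi|\le\theta(z,|\xi|)\,(1+|\xi|)\,\mu(x),\tag{1}$$
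where $\theta$ is bounded and $\theta(z,\tau)\to0$ as $\tau\to\infty$, uniformly in $z$.

For $s>1$, put $\sigma=(\mu/\omega)^{s/(s-1)}\omega$. The pair $(\mu,\omega)$ satisfies the *$s$-Sawyer condition* with constant $S$ if, for all balls $B$,
$$\int_B \big(M(1_B\sigma/\mu)\big)^s\,d\omega\le S\,\sigma(B)<\infty .$$

**Theorem 1.** *Let $p>2$ and $q,M_2\ge1$. There is $\delta=\delta(n,\Lambda,M_0,p,q,M_2)\in(0,1/8)$ with the following property. Assume $(H_\delta)$ and (1). Let $[\omega]_{A_q}\le M_2$, and let $(\mu,\omega)$ satisfy the $p/2$-Sawyer condition with constant $S$. Let $g\in W^{1,2}(\Omega,\mu)$ and $F/\mu\in L^2(\Omega,\mu)$, and let $u:\Omega\to\mathbb K$ be a weak solution of*
$$\operatorname{div}\mathcal A(x,u,\nabla u)=\operatorname{div}F\ \text{ in }\Omega,\qquad u-g\in W_0^{1,2}(\Omega,\mu).$$
*Then for all $y_0\in\overline\Omega$ and $R>0$, with $B_R=B_R(y_0)$ and $\Omega_R=\Omega\cap B_R$,*
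$$\int_{\Omega_R}|\nabla u|^p\,d\omega\le C\int_{\Omega_{2R}}\big(|\nabla g|^p+|F/\mu|^p\big)\,d\omega+C\,\omega(\Omega_R)\left[\Big(\frac1{\mu(B_{2R})}\int_{\Omega_{2R}}|\nabla u|^2d\mu\Big)^{p/2}+1\right].\tag{2}$$
*The constant $C$ depends only on $n,\Lambda,M_0,p,q,M_2,S,\theta$ and an upper bound for $\min(R,\operatorname{diam}\Omega)/R_0$.*

This contains the main theorem of Phan [13, Theorem 1.6]; we use the numbering of the arXiv version. Phan also assumes growth and coercivity bounds for $\mathcal A$, and that $\Omega_R$ is "of type $(A,r_0)$", a density condition where $\partial B_R$ meets $\partial\Omega$. We need none of these. As in [13], $\delta$ is independent of $S$. The dependence of $C$ on $S$ is not listed in [13], but it is present in the proof there, and Section 6 shows that it is unavoidable.

### Previous work

Byun and Wang [5] proved $W^{1,p}$ estimates for uniformly elliptic linear equations on Reifenberg flat domains, using the approximation method of Caffarelli and Peral [6]. Cao, Mengesha and Phan [8] treated linear degenerate equations with $\omega=\mu$.

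The only proof of the two-weight theorem that I know is Phan's, which builds on [8]. It introduces a family of rescaled nonlinearities and makes two successive approximations of the solution, separately in the interior and at the boundary. The second approximation is imported from [8, Propositions 4.4 and 5.5]. Interior and boundary density lemmas, a Vitali lemma adapted to $\Omega_R$, and an induction over level sets complete the argument.

Later work treats related problems. Balci, Diening, Giova and Passarelli di Napoli [2] and Balci, Byun, Diening and Lee [1] obtain the sharp relation between $p$ and $\delta$ under a log-BMO condition. They work in the interior and on Lipschitz domains, with the weight in the norm determined by the coefficients. Dong, Phan and Sire [10] treat distance weights with conormal data, again by two approximation steps.

### What is new

The contribution is a simpler proof. It uses no result of [8] or [13], and no $W^{1,p}$ or higher integrability theorem for any equation. There are three simplifications.

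1. **The nonlinearity and the boundary data are removed at the start.** We use only the pointwise inequality (7) below. It is homogeneous, so no scaling parameter is needed.
2. **One energy identity replaces all four approximation steps.** We test the equation with a cutoff of the solution itself. The limiting solution is never used as a test function on the rough domain, so it need not be adapted to that domain.
3. **Level sets are covered in the full ball $B_R$.** After extension by zero, the ordinary Vitali lemma suffices. This is why the type $(A,r_0)$ condition disappears.

The underlying ideas have known sources. Treating an asymptotically linear field as a perturbation goes back to Chipot and Evans [9], and is used for asymptotically Uhlenbeck systems in [3]. Convergence of energies is the div–curl argument of homogenization [12]. Compactness with flattening domains is used in [5, 8]. The good-$\lambda$ argument follows [4, 6]. As in [8, 13], compactness gives no explicit value of $\delta$.

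## 2. Preliminaries

Besides textbook analysis, we use four classical facts.

**(a) Muckenhoupt weights** [4]. If $[\nu]_{A_q}\le m$, there are $C,\beta>0$ depending only on $n,q,m$ such that, for every ball $B$ and measurable $Z\subset B$,
$$m^{-1}\Big(\frac{|Z|}{|B|}\Big)^q\le\frac{\nu(Z)}{\nu(B)}\le C\Big(\frac{|Z|}{|B|}\Big)^\beta.\tag{3}$$
This applies to $\mu$, $\mu^{-1}$ and $\omega$. In particular, with $D=7^{2n}M_0$,
$$\langle|\phi|\rangle_{B_r(x)}\le D\,M\phi(z)\qquad\text{whenever }|z-x|\le6r.\tag{4}$$

**(b) Weak type.** Since $\mu$ is doubling, $\mu\{M\phi>t\}\le C(n,M_0)\,t^{-1}\int|\phi|\,d\mu$.

**(c) Sobolev–Poincaré inequality** [11, Theorem 1.5]. There are $\kappa>2$ and $C$, depending only on $n,M_0$, such that on every ball $B$ of radius $r$,
$$\big\langle|w-\langle w\rangle_B|^\kappa\big\rangle_B^{1/\kappa}\le Cr\,\langle|\nabla w|^2\rangle_B^{1/2}.$$
This holds for smooth $w$, and hence for zero extensions of functions in $W_0^{1,2}(\Omega,\mu)$.

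**(d) Sawyer's theorem** [14]. The $s$-Sawyer condition implies
$$\int(M\phi)^s\,d\omega\le C(n,M_0,s,S)\int|\phi|^s\,d\omega .$$
Alternatively, (4) and the condition give $\omega(B)\sigma(B)^{s-1}\le D^sS\,\mu(B)^s$. Thus $\omega/\mu\in A_s(d\mu)$, and the bound is Muckenhoupt's theorem for a doubling measure [7].

We also restate flatness in a form that includes interior balls. Let $B=B_r(y)$ with $y\in\overline\Omega$ and $r<R_0/2$. There are a unit vector $e$ and $c\in[-1,1]$ such that
$$B\cap\{(x-y)\cdot e>(c+2\delta)r\}\subset B\cap\Omega\subset\{(x-y)\cdot e>(c-2\delta)r\}.\tag{5}$$
Indeed, if $B\subset\Omega$, take $c=-1$. Otherwise apply flatness in $B_{2r}(z)$ for some $z\in B\cap\partial\Omega$. Since $y\in\overline\Omega$, we have $c\le2\delta$, so $c+2\delta<1/2$. Hence $B\cap\Omega$ contains a ball of radius $r/4$, and
$$|B\cap\Omega|\ge4^{-n}|B|.\tag{6}$$

## 3. The compactness lemma

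Let $w\in W_0^{1,2}(\Omega,\mu)$ and $0\le f\in L^2(\Omega,\mu)$. Call $w$ a *$\delta$-solution with datum $f$* if there is a vector field $V$ with
$$\operatorname{div}V=0,\qquad |V-A\nabla w|\le\mu\,(\delta|\nabla w|+f)\qquad\text{in }\Omega.\tag{7}$$
By density, $\int V\cdot\nabla\varphi\,dx=0$ for all $\varphi\in W^{1,2}_0(\Omega,\mu)$. We extend $w,f,V$ and $A$ by zero outside $\Omega$.

**Lemma 2.** *There is $N=N(n,\Lambda,M_0)$ such that, for every $\varepsilon>0$, the following holds for all $\delta\le\delta_0(n,\Lambda,M_0,\varepsilon)$. Assume $(H_\delta)$, and let $w$ be a $\delta$-solution with datum $f$. Let $B=B_r(y)$ with $y\in\Omega$ and $r<R_0/2$, and let $\lambda>0$. If $\langle|\nabla w|^2\rangle_B\le\lambda$ and $\langle f^2\rangle_B\le\delta\lambda$, then*
$$\int_{\frac12B}\big(|\nabla w|^2-N\lambda\big)_+\,d\mu\le\varepsilon\lambda\,\mu(B).$$

*Proof.* We may translate, dilate, multiply $(w,f,V)$ by a positive constant, and multiply $(A,\mu,V)$ by a positive constant. So assume that $B$ is the unit ball, $\lambda=1$ and $\mu(B)=1$. Then $\int_B\mu^{-1}\le M_0|B|^2$. Put $B'=\frac34B$.

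Take any sequence of such configurations, indexed by $k$, with $\delta_k\to0$. We shall find a subsequence and a function $v$ such that
$$|\nabla v|\le L=L(n,\Lambda,M_0)\ \text{ a.e. in }B',\qquad\int_{\Omega_k\cap\frac12B}|\nabla w_k-\nabla v|^2\,d\mu_k\to0.\tag{8}$$
This proves the lemma by contradiction, with $N=2L^2$, because on $B'$
$$(|\nabla w_k|^2-2L^2)_+\le2|\nabla w_k-\nabla v|^2\,1_{\Omega_k}.$$
We pass to subsequences without comment.

**Step 1: limits of the domains and coefficients.** In (5), let $e_k\to e$ and $c_k\to c$, and put $H=\{x\cdot e>c\}$. Each compact subset of $B\cap H$ eventually lies in $\Omega_k$. Each compact subset of $B\setminus\overline H$ eventually misses $\Omega_k$.

By (3) and (6), the ratio $\mu_k(B\cap\Omega_k)/|B\cap\Omega_k|$ lies between two positive constants depending only on $n,M_0$. Hence $\bar A_k\to A_0$, a symmetric matrix whose eigenvalues lie between two positive constants depending only on $n,\Lambda,M_0$. Since $\int_B\mu_k^{-1}$ is bounded, small oscillation and (7) give
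$$\int_B|A_k-A_01_{\Omega_k}|^2\mu_k^{-1}\to0,\qquad\int_B|V_k-A_k\nabla w_k|^2\mu_k^{-1}\to0,\qquad\int_B|V_k|^2\mu_k^{-1}\le C.\tag{9}$$
By Cauchy–Schwarz, each of
$$A_k-A_01_{\Omega_k},\qquad(A_k-A_0)\nabla w_k,\qquad V_k-A_k\nabla w_k,\qquad(V_k-A_k\nabla w_k)\cdot\nabla w_k\tag{10}$$
tends to $0$ in $L^1(B,dx)$.

**Step 2: the limit of the solutions.** Fix $\eta\in C_c^\infty(B')$ with $\eta\ge0$ and $\eta=1$ on $\frac12B$. Let $b_k=\int_Bw_k\,d\mu_k$. By (c), the norms $\|w_k-b_k\|_{L^\kappa(B,\mu_k)}$ are bounded.

If $B\subset H$, put $z_k=w_k-b_k$, and note that $\operatorname{supp}\eta\subset\Omega_k$ for large $k$. Otherwise put $z_k=w_k$. In this case $w_k$ eventually vanishes on a fixed ball in $B$, whose $\mu_k$-measure is bounded below by (3), so $b_k$ is bounded. In both cases, for large $k$,
$$\eta z_k\in W^{1,2}_0(\Omega_k,\mu_k),\qquad\sup_k\|z_k\|_{L^\kappa(B,\mu_k)}<\infty.\tag{11}$$

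By Cauchy–Schwarz, $z_k$ is bounded in $W^{1,1}(B)$, and
$$\int_Z|\nabla w_k|\,dx\le\Big(\int_Z\mu_k^{-1}dx\Big)^{1/2}\qquad(Z\subset B).$$
By (3) for $\mu_k^{-1}$, the gradients are equi-integrable. The Rellich and Dunford–Pettis theorems and (10) give $v\in W^{1,1}(B)$ such that, in $L^1(B,dx)$,
$$z_k\to v,\qquad\nabla w_k\rightharpoonup\nabla v,\qquad A_k\nabla w_k\rightharpoonup A_0\nabla v,\qquad V_k\rightharpoonup A_0\nabla v.\tag{12}$$
Moreover $\|\nabla v\|_{L^1(B)}\le M_0^{1/2}|B|$, and $v=0$ a.e. in $B\setminus H$.

**Step 3: the limit is Lipschitz.** Since $\operatorname{div}V_k=0$ in $\Omega_k$,
$$\int_BA_0\nabla v\cdot\nabla\varphi\,dx=0\tag{13}$$
for $\varphi\in C_c^\infty(B\cap H)$. This extends to every Lipschitz $\varphi$ that has compact support in $B$ and vanishes outside $H$. Indeed, cutting $\varphi$ off near $\partial H$ and mollifying gives test functions whose gradients converge boundedly a.e.

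For the rest of this step, make a linear change of variables so that $A_0=I$. Let $P$ be a ball in the transformed domain, centered at $x\in H$, and let $\pi$ be the reflection in $\partial H$. Since $v$ has zero trace on $\partial H$, the odd extension $\tilde v$ of $v|_{P\cap H}$ belongs to $W^{1,1}(P\cup\pi P)$. For $\varphi\in C_c^\infty(P\cup\pi P)$, (13) gives
$$\int\nabla\tilde v\cdot\nabla\varphi=\int_{P\cap H}\nabla v\cdot\nabla(\varphi-\varphi\circ\pi)=0.$$
By Weyl's lemma $\tilde v$ is harmonic, and the mean value property gives $|\nabla v(x)|\le2|P|^{-1}\int_P|\nabla v|$. In the original variables this yields $|\nabla v|\le L(n,\Lambda,M_0)$ a.e. in $B'$.

**Step 4: the energies converge.** For $\tau>0$ let $Z_k=B'\cap\{|z_k-v|>\tau\}$. Then $|Z_k|\to0$, so $\mu_k(Z_k)\to0$ by (3). By Hölder's inequality,
$$\int_{B'}|z_k-v|^2d\mu_k\le\tau^2+\|z_k-v\|_{L^\kappa(B',\mu_k)}^2\,\mu_k(Z_k)^{1-2/\kappa}.$$
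Since $v$ is bounded on $B'$ and $\tau$ is arbitrary, (11) shows that the left side tends to $0$. By (9), it follows that $\int_{B'}|z_k-v||V_k|\,dx\to0$.

Now test $\operatorname{div}V_k=0$ with $\eta z_k$, and test (13) with $\eta v$:
$$\int\eta\,V_k\cdot\nabla w_k=-\int z_kV_k\cdot\nabla\eta\ \longrightarrow\ -\int v\,A_0\nabla v\cdot\nabla\eta=\int\eta\,A_0\nabla v\cdot\nabla v=:E.$$
By ellipticity and symmetry,
$$\Lambda^{-1}\!\int_{\Omega_k}\eta|\nabla w_k-\nabla v|^2d\mu_k\le\int\eta A_k\nabla w_k\cdot\nabla w_k-2\int\eta A_k\nabla w_k\cdot\nabla v+\int\eta A_k\nabla v\cdot\nabla v.$$
The first integral on the right tends to $E$, by the preceding limit and (10). Since $\nabla v$ is bounded on $B'$, the second tends to $E$ by (12), and the third is at most $E+o(1)$ by (10). So the left side tends to $0$. This proves (8). ∎

## 4. The good-λ inequality

The next result does not use the Sawyer condition.

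**Proposition 3.** *Let $s>0$ and $[\omega]_{A_q}\le M_2$. There are $\delta\in(0,1/(8\Lambda))$ and $C$, depending only on $n,\Lambda,M_0,s,q,M_2$, with the following property. Assume $(H_\delta)$, and let $w$ be a $\delta$-solution with datum $f$. For any ball $B_R\subset\mathbb R^n$, put $h=|\nabla w|^21_{B_{2R}}$ and $\psi=f^21_{B_{2R}}$. Then*
$$\int_{B_R}(Mh)^s\,d\omega\le C\int_{B_R}(M\psi)^s\,d\omega+C\,(1+R/R_0)^{2ns}\,\omega(B_R)\,\langle h\rangle_{B_{2R}}^s .$$

*Proof.* Put $K=(N+1)D$. Let $\varepsilon>0$, to be fixed below, and take $\delta<1/(8\Lambda)$ as in Lemma 2.

**Covering.** Consider the open sets $U_t=\{Mh>t\}$. Put
$$\rho=\min(R,R_0)/50,\qquad t_0=C_0(1+R/R_0)^{2n}\langle h\rangle_{B_{2R}}.$$
If $C_0=C_0(n,M_0)$ is large, (b) and (3) give $\mu(U_t)<\mu(B_\rho(x))$ for all $t>t_0$ and $x\in B_R$. Fix $t>t_0$. Every $x\in U_t\cap B_R$ then satisfies $0<\operatorname{dist}(x,U_t^c)<\rho$. Vitali's lemma gives disjoint balls
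$$P_j=B_{r_j}(x_j)\subset U_t,\qquad x_j\in B_R,\qquad r_j=\operatorname{dist}(x_j,U_t^c)<\rho,$$
such that the balls $5P_j$ cover $U_t\cap B_R$.

**One ball.** Suppose that
$$G_j=5P_j\cap\{Mh>Kt\}\cap\{M\psi\le\delta t\}$$
is nonempty. Choose $z\in\partial P_j$ with $Mh(z)\le t$. By (4), the average of $h$ on any ball centered in $5P_j$ of radius at least $r_j$ is at most $Dt$. Hence
$$M(h1_{6P_j})>Kt\quad\text{on }G_j.\tag{14}$$
In particular, $6P_j$ contains a point $y\in\Omega$. The ball $B=B_{24r_j}(y)$ has radius less than $R_0/2$, and $6P_j\subset\frac12B\subset B\subset B_{2R}$. It contains $z$ and a point of $G_j$, so (4) gives
$$\langle|\nabla w|^2\rangle_B\le Dt,\qquad\langle f^2\rangle_B\le\delta Dt.$$
Let $\phi=(h-NDt)_+1_{\frac12B}$. Lemma 2 with $\lambda=Dt$ gives $\int\phi\,d\mu\le\varepsilon Dt\,\mu(B)$. By (14), $M\phi>Dt$ on $G_j$. Thus (b) yields $\mu(G_j)\le C\varepsilon\mu(B)$.

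The set $P_j\cap B_R$ contains a ball of radius $r_j/2$. Applying (3) first to $\mu$ and then to $\omega$, we get
$$\omega(G_j)\le C\varepsilon^{\beta/2}\omega(B)\le C_1\varepsilon^{\beta/2}\,\omega(P_j\cap B_R),$$
where $C_1$ and $\beta$ depend only on $n,M_0,q,M_2$. Fix $\varepsilon$ by $C_1\varepsilon^{\beta/2}=\frac12K^{-s}$.

**Summation.** Put $m(t)=\omega(U_t\cap B_R)$. Summing over $j$ gives, for $t>t_0$,
$$m(Kt)\le\tfrac12K^{-s}m(t)+\omega\big(B_R\cap\{M\psi>\delta t\}\big).$$
For $t\le t_0$ use $m(Kt)\le\omega(B_R)$. Multiply by $st^{s-1}$ and integrate over $(0,T)$. The finite quantity $J(T)=\int_0^Tst^{s-1}m(t)\,dt$ then satisfies
$$K^{-s}J(T)\le K^{-s}J(KT)\le\tfrac12K^{-s}J(T)+\delta^{-s}\int_{B_R}(M\psi)^sd\omega+t_0^s\,\omega(B_R).$$
Absorb the first term on the right and let $T\to\infty$. ∎

## 5. Proof of Theorem 1

Take $\delta$ from Proposition 3 with $s=p/2$. Since $\theta$ is bounded and tends to $0$ uniformly, there is $\gamma=\gamma(\theta,\delta)\ge0$ with
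$$\theta(z,\tau)(1+\tau)\le\delta\tau+\gamma\qquad\text{for all }z,\tau.$$
By (1), condition (7) holds for
$$w=u-g,\qquad V=\mathcal A(x,u,\nabla u)-F,\qquad f=\big(\gamma+(\Lambda+1)|\nabla g|+|F/\mu|\big)1_\Omega .$$

Let $r=\min(R,2\operatorname{diam}\Omega)$, so that $\Omega_r=\Omega_R$ and $\Omega_{2r}=\Omega_{2R}$. From now on, constants have the dependence stated in the theorem. By (6) at radius $\min(r,R_0/3)$ and by (3),
$$\omega(\Omega_{2R})\le\omega(B_{2r})\le C\,\omega(\Omega_R).\tag{15}$$

Put $X=\int_{\Omega_{2R}}f^p\,d\omega$ and $\psi=f^21_{B_{2r}}$. By (4) and (d),
$$\omega(B_r)\langle f^2\rangle_{B_{2r}}^s\le D^s\int_{B_r}(M\psi)^sd\omega\le CX.\tag{16}$$
Since $h\le Mh$ a.e., Proposition 3 on $B_r$ gives
$$\int_{\Omega_R}|\nabla w|^pd\omega\le CX+C\,\omega(B_r)\langle|\nabla w|^2\rangle_{B_{2r}}^s.\tag{17}$$

If $r=R$, use $|\nabla w|\le|\nabla u|1_\Omega+f$. By (15) and (16), the last term of (17) is at most
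$$CX+C\,\omega(\Omega_R)\,\langle|\nabla u|^21_\Omega\rangle_{B_{2R}}^{p/2}.$$

If $r<R$, then $\Omega\subset B_r$. Testing (7) with $w$ gives
$$(\Lambda^{-1}-\delta)\|\nabla w\|_{L^2(\Omega,\mu)}\le\|f\|_{L^2(\Omega,\mu)}.$$
By (16), the last term of (17) is then at most $CX$.

Finally, $|\nabla u|\le|\nabla w|+|\nabla g|$, and by (15)
$$X\le C\int_{\Omega_{2R}}\big(|\nabla g|^p+|F/\mu|^p\big)d\omega+C\,\omega(\Omega_R).$$
This proves (2). ∎

## 6. The constant must depend on $S$

This section is not part of the proof. It shows that listing $S$ among the parameters of $C$ loses nothing.

Let $\Omega$ be the unit disc in $\mathbb R^2$. Take $\mu=1$, $\mathcal A(x,z,\xi)=\xi$, $g=0$, $y_0=0$, $R=2$ and $q>p$. For small $b>0$ put
$$a=b^{2-2/p},\qquad\omega=\min\{1,\max(|x|,a)/b\}^{2p-2}.$$
These weights are truncations of multiples of $|x|^{2p-2}\in A_q$, so their $A_q$ constants are bounded uniformly in $b$. Each lies between two positive constants, so each satisfies the Sawyer condition.

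Let $\chi$ be a smooth cutoff supported in $\{a\le|x|\le b\}$, equal to $1$ on $\{2a\le|x|\le b/2\}$, with $|\nabla\chi|\le C/|x|$. Define
$$u+i\tilde u=\frac{\chi}{x_1+ix_2},\qquad F=(\partial_1u-\partial_2\tilde u,\ \partial_2u+\partial_1\tilde u).$$
Then $\Delta u=\operatorname{div}F$, and $|F|\le C|\nabla\chi|/|x|$ by the Cauchy–Riemann equations. The bracketed data on the right of (2) and the integral of $|F|^p\omega$ are $O(a^{-p}+b^{2-2p})=O(b^{2-2p})$. The left side is at least $2\pi b^{2-2p}\log(b/4a)$. Since $b/a\to\infty$ as $b\to0$, no constant independent of $S$ is possible.
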